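\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Zlbar}{\overline{\Z}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\slope}{\operatorname{sl}}
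\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\Rloc}{R^{\mathrm{loc}}}
\newcommand{\Wexplicit}{W^{\operatorname{explicit}}}
\newcommand{\tv}{{\widetilde{v}}}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Explicit Serre weights for $U(n)$ near the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove new cases of the weight part of Serre's conjecture for definite unitary groups of any rank $n$, at a prime $l>n$ which is unramified in the underlying CM field. Under standard automorphy lifting hypotheses, a mod $l$ Galois representation which is semisimple above $l$ is modular of each of its explicit (``obvious'') weights that is close to at most one alcove wall, and of each one that is $l$-regular with consecutive differences at most $l-n$. The Galois representation is not assumed to be generic. The main step is the construction of crystalline lifts which are almost ordinary.
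\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The conjectures of \cite{Her09,GHS} predict the Serre weights of a mod $l$ Galois representation $\rbar$ which is semisimple at the places dividing $l$. The most basic of the predicted weights are the explicit, or obvious, ones: the set $\Wexplicit(\rbar)$ of weights in which $\rbar$ locally has a crystalline lift that is a sum of induced characters. Barnet-Lamb, Gee and Geraghty \cite{BLGG} proved their modularity for unitary groups of rank $3$, when $l$ splits completely and the weight is generic. The ordinary weights had been treated in every rank in \cite{GG}.

Much more is now known when $\rbar$ is generic above $l$. Le, Le Hung and Levin \cite{LLL} treat all the obvious weights of a $(6n-2)$-generic $\rbar$ of dimension $n$; this hypothesis forces $l\ge n(6n-1)$. With Morra they determine all the weights for generic $\rbar$ of dimension $3$ \cite{LLLM3}, and in any dimension under an inexplicit genericity condition \cite{MLM}, and they treat the extremal weights of generic $\rbar$ over ramified fields \cite{Ext}. Without genericity, Bartlett, Le Hung and Levin \cite{BLL} prove a form of the conjecture for $n=3$ in terms of Breuil--M\'ezard cycles. Bhatt, Gee and Kisin \cite{BGK} give an explicit upper bound for the set of weights in every rank, and conjecture that it is sharp.

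In this paper we prove lower bounds in every rank for representations that need not be generic. Let $a=(a_\sigma)_\sigma$ be a Serre weight at one place above $l$, with $\sigma$ running over the embeddings of the residue field, and put $\mu_{\sigma,i}=a_{\sigma,i}+n-i$. A \emph{close pair} of $a$ is a choice of $\sigma$ and of $i<i'$ such that $\mu_{\sigma,i}-\mu_{\sigma,i'}$ is congruent modulo $l$ to an integer of absolute value less than $n$. Close pairs correspond to the alcove walls near $a$. We call $a$ \emph{$l$-regular} if it lies on no wall, that is, if for each $\sigma$ the $\mu_{\sigma,i}$ are distinct modulo $l$. The following is a special case of Theorem \ref{thm:main}.

\begin{ithm}\label{thm:A}
Let $n\ge3$, and let $l>n$ be a prime which is unramified in an imaginary CM field $F$. Suppose that $F/F^+$ is unramified at the finite places and split at those above $l$, and that $4$ divides $n[F^+:\Q]$ if $n$ is even. Let $\rbar:G_F\to\GL_n(\Flbar)$ be irreducible, with split ramification, and semisimple at the places above $l$. Assume the following.
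\begin{itemize}
\item $\rbar\cong\rbar_{l,\imath}(\Pi)$ for a RACSDC representation $\Pi$ such that $r_{l,\imath}(\Pi)$ is potentially diagonalizable at the places above $l$.
\item The group $\rbar(G_{F(\zeta_l)})$ is adequate.
\end{itemize}
Let $a=(a_v)_{v|l}\in\Wexplicit(\rbar)$, and suppose that each $a_v$ satisfies one of these conditions.
\begin{enumerate}
\item[(a)] It has at most one close pair.
\item[(b)] It is $l$-regular, and for at least one embedding $\sigma$ at $v$ we have $a_{\sigma,i}-a_{\sigma,i+1}\le l-n$ for all $i$.
\item[(c)] The dual Weyl module $P_{a_v}$ is irreducible.
\end{enumerate}
Then $\rbar$ is modular of weight $a$.
\end{ithm}

The terminology is recalled in Sections \ref{sec:defs} to \ref{sec:conj}. For $n=3$ the theorem contains the main theorem of \cite{BLGG} (Remark \ref{rem:n=3}). For fixed $n$ and residue degree, condition (a) omits a proportion $O(l^{-2})$ of the weights, whereas requiring a weight to be deep in its alcove omits a proportion at least $1/l$. Condition (b) allows any number of close pairs, and is not vacuous for any $l>n$. It may be compared with the Fontaine--Laffaille condition $a_{\sigma,1}-a_{\sigma,n}\le l-n$. Theorem \ref{thm:main} also covers some weights lying on several walls, and some weights for primes $l$ as small as about $2\sqrt n$.

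One would like to know that \emph{every} explicit weight is modular, and beyond this the conjecture of \cite{BGK}. We do not prove either statement. Weights with two or more close pairs are treated only in part, and we say nothing about weights that are not explicit.

The method of \cite{BLGG} is to show that some constituent of $P_a$ is modular, and then to eliminate all constituents but the socle $F_a$. Combined with \cite{BGK}, it works as long as $a$ lies on every wall to which it is close (Proposition \ref{prop:spaced}). Next to a wall it can break down, because a second constituent can really be modular (Remark \ref{rem:example}). We instead detect $F_a$ by a Hecke operator at $l$ whose reduction factors through $F_a$. This idea is used for ordinary forms in \cite{GG}; see also \cite{Her11}. We observe that it suffices for an eigenvalue to have valuation less than $1$. Patching, much as it is used in \cite{HS} to prove density statements, reduces the existence of such an eigenvalue to a local question.

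To answer that question we deform the obvious lift of $\rbar$ in a family of Wach modules over an open disc, which becomes almost ordinary near the boundary. The technique of correcting an approximate Wach module comes from Berger, Li and Zhu \cite{BLZ}, and the coordinate we use is that of Fontaine and Wach \cite{Wach}. The new ingredient is the choice of approximation. It uses a semilinear version of the flags that make up Hessenberg varieties \cite{DPS}, and the condition on these flags is a relative of the monodromy condition of \cite{MLM}.

The paper is organized as follows. Section \ref{sec:defs} recalls the spaces of automorphic forms and defines the slope of a crystalline representation. Section \ref{sec:lifting} shows that local lifts of small slope give modularity in a prescribed Serre weight. Section \ref{sec:conj} introduces the explicit weights, the elimination argument and Wach modules. Section \ref{sec:results} constructs the families and proves Theorem \ref{thm:A}.

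\subsection{Notation}
We write $G_K$ for the absolute Galois group of a field $K$, and $I_K$ for the inertia group if $K$ is local. The cyclotomic character has Hodge--Tate weight $-1$, and $\Dcris$ is covariant. The valuation on $\Qlbar$ satisfies $\val(l)=1$. We let $\cO$ be the ring of integers of a finite extension of $\Q_l$ in $\Qlbar$, with uniformiser $\varpi$ and residue field $\F$, and enlarge it when necessary.

Let $\Z^n_+$ be the set of non-increasing $n$-tuples of integers, and $\eta=(n-1,\dots,1,0)$. For $\mu\in\Z^n$ we write $x^\mu=\diag(x^{\mu_1},\dots,x^{\mu_n})$. The $e_{ik}$ are the matrix units. An $n\times n$ matrix is \emph{$c$-banded} if its $(i,k)$ entry vanishes whenever $i>k+c$. This property is preserved by left and right multiplication by upper triangular matrices.

\section{Definitions}\label{sec:defs}
\subsection{}
Let $n\ge 3$, let $l$ be an odd prime, and let $F$ be an imaginary CM field with maximal totally real subfield $F^+$. Our standing assumptions are:
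\begin{itemize}
\item no finite place of $F^+$ ramifies in $F$;
\item $l$ is unramified in $F$, and the places of $F^+$ above $l$ split in $F$;
\item $4$ divides $n[F^+:\Q]$ if $n$ is even.
\end{itemize}
Let $G$ over $\cO_{F^+}$ be the definite unitary group of \cite[\S2]{BLGG}. Let $S_l$ be the set of places of $F^+$ above $l$. For each place $v$ of $F^+$ which splits in $F$, choose $\tv|v$ and identify $G(\cO_{F^+_v})$ with $\GL_n(\cO_{F_\tv})$. If $r$ is a representation of $G_F$, write $r_v=r|_{G_{F_\tv}}$. For $v\in S_l$ put $\cJ_v=\Hom_{\Q_l}(F_\tv,\Qlbar)$, and let $\cJ=\coprod_v\cJ_v$.

For $\lambda\in\Z^n_+$ let $M_\lambda$ be the dual Weyl module of $\GL_{n/\Z_l}$ with highest weight $\lambda$. Let $L_\lambda\subset M_\lambda/l$ be the socle, which is the simple algebraic representation of highest weight $\lambda$. For $a\in(\Z^n_+)^\cJ$ put
\[W_a=\Big(\bigotimes_{\sigma\in\cJ}M_{a_\sigma}\Big)\otimes_{\Z_l}\cO,\qquad P_a=W_a/\varpi,\qquad F_a=\Big(\bigotimes_{\sigma\in\cJ}L_{a_\sigma}\Big)\otimes_{\F_l}\F.\]
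The group $G(\cO_{F^+_v})$ acts on the factor indexed by $\sigma\in\cJ_v$ through $\sigma$. We write $a_v=(a_\sigma)_{\sigma\in\cJ_v}$, and define $P_{a_v}$ and $F_{a_v}$ in the same way. We call $a$ (or $a_v$) a \emph{Serre weight} if all the differences $a_{\sigma,i}-a_{\sigma,i+1}$ are at most $l-1$. In that case $F_a$ is irreducible.

By a \emph{level} we mean a good, sufficiently small subgroup $U=\prod_vU_v$ of $G(\A_{F^+}^\infty)$. Thus $U$ is compact open; $U_v$ is hyperspecial for $v$ inert; $U_v\subset G(\cO_{F^+_v})$ for $v$ split, with equality if $v|l$; and some $U_v$ is torsion free. For an $\cO[\prod_{v|l}U_v]$-module $W$, let $S(U,W)$ be the module of functions
\[\phi:G(F^+)\backslash G(\A_{F^+}^\infty)\to W,\qquad \phi(xg)=g_l^{-1}\phi(x)\quad(g\in U).\]
The functor $S(U,-)$ is exact.

Let $\rbar:G_F\to\GL_n(\F)$ be absolutely irreducible, and arise from a RACSDC (regular algebraic, conjugate self-dual, cuspidal) representation of $\GL_n(\A_F)$. Suppose that it has \emph{split ramification}, meaning that it ramifies only at places split over $F^+$. It determines a maximal ideal $\m$ of the algebra of Hecke operators at the split places outside any sufficiently large finite set.

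\begin{defn}
Let $a$ be a Serre weight. We say that $\rbar$ is \emph{modular of weight $a$} if $S(U,F_a)_\m\ne0$ for some level $U$.
\end{defn}

\begin{defn}\label{defn:slope}
Let $K/\Q_l$ be unramified of degree $f$. A crystalline representation $\rho:G_K\to\GL_n(\Zlbar)$ has \emph{Hodge type} $a=(a_\sigma)_\sigma$ if its $\sigma$-labelled Hodge--Tate weights are the entries of $\mu_\sigma=a_\sigma+\eta$. In this case we set
\[t_k(\rho)=l^{-\sum_\sigma\sum_{i>n-k}\mu_{\sigma,i}}\,\tr\big(\varphi^f\mid{\textstyle\bigwedge^k}\Dcris(\rho)_{\sigma_0}\big),\qquad t(\rho)=\prod_{k=1}^{n-1}t_k(\rho),\]
where $\sigma_0$ is any embedding. The \emph{slope} of $\rho$ is $\slope(\rho)=\val(t(\rho))$.
\end{defn}

Let $v\in S_l$. On $S(U,W_a)[1/l]$ we have the operators $(T_v^{(k)}\phi)(x)=\sum_gg\,\phi(xg)$, where $g$ runs over representatives of $U_v\diag(l1_k,1_{n-k})U_v/U_v$. Put
\[T_v=\prod_{k=1}^{n-1}l^{-\sum_{\sigma\in\cJ_v}\sum_{i>n-k}a_{\sigma,i}}\,T_v^{(k)}.\]

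\begin{thm}\label{thm:galois}
Let $U$ be a level and $a\in(\Z^n_+)^\cJ$. Then $S(U,W_a)_\m\otimes_\cO\Qlbar$ is a direct sum of Hecke eigenspaces. To each of them is attached a lift $r:G_F\to\GL_n(\Zlbar)$ of $\rbar$ such that, for every $v\in S_l$, the representation $r_v$ is crystalline of Hodge type $a_v$, and $T_v$ acts on the eigenspace by $t(r_v)$.
\end{thm}
\begin{proof}
This is base change to $\GL_{n/F}$, as recalled in \cite[\S2]{BLGG}, together with local-global compatibility at $l$ \cite[Theorem 2.1.1]{BLGGT}. The latter says that the trace of $\varphi^f$ on the $k$th exterior power is $l^{fk(k-1)/2}$ times the eigenvalue of $T_v^{(k)}$, where $f=[F_\tv:\Q_l]$. Since $\sum_{i>n-k}\eta_i=k(k-1)/2$, the normalisations agree.
\end{proof}

We say that these lifts $r$ \emph{occur} in $S(U,W_a)_\m$.

\section{A lifting theorem}\label{sec:lifting}
\subsection{}
Let $R$ be the reduced, $l$-torsion free quotient of a local lifting ring which classifies the crystalline lifts of a given Hodge type. Kisin \cite[Theorems 2.5.5 and 3.3.8]{Kis} shows that $R[1/l]$ is regular, and that it carries a projective $\varphi$-module interpolating $\Dcris$. In particular the function $t$ is given by an element of $R[1/l]$.

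Following \cite[\S1.4]{BLGGT}, we write $\rho\sim\rho'$ if $\rho$ and $\rho'$ lie on the same irreducible component of $\Spec(R\otimes_\cO\Qlbar)$. This is an equivalence relation, which depends only on the $\GL_n(\Zlbar)$-conjugacy classes and is preserved by restriction to open subgroups. One calls $\rho$ \emph{potentially diagonalizable} if its restriction to some open subgroup is equivalent in this sense to a sum of crystalline characters. This property is therefore invariant under $\sim$.

From now on we assume that $\rbar$ satisfies the two itemized hypotheses of Theorem \ref{thm:A}, with adequacy as defined in \cite{Tho} and \cite[Definition 3.1.1]{BLGG}. Note that $\zeta_l\notin F$ and $F\not\subset F^+(\zeta_l)$, because $l$ is odd and unramified in $F$. We need two known results. The first is \cite[Theorem 3.1.3]{BLGG}, followed by descent to $G$ as in the proof of \cite[Lemma 2.1.11]{BLGG}.

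\begin{thm}\label{thm:BLGG}
For each $v\in S_l$, let $\rho_v$ be a potentially diagonalizable crystalline lift of $\rbar_v$ of Hodge type $a_v$. Then there are a level $U$ and a lift $r$ occurring in $S(U,W_a)_\m$ such that $r_v\sim\rho_v$ for all $v\in S_l$.
\end{thm}

The second is the output of Taylor--Wiles--Kisin patching. Fix a level $U$ with $S(U,W_a)_\m\neq0$. Fix a finite set $\cS\supset S_l$ of split places, containing those with $U_v\ne G(\cO_{F^+_v})$. For $v\in S_l$ let $R_v$ be the crystalline lifting ring of $\rbar_v$ of Hodge type $a_v$. For the other $v\in\cS$ let $R_v$ be the maximal reduced $l$-torsion free quotient of the lifting ring. Put $\Rloc=\widehat\bigotimes_{v\in\cS}R_v$.

To a set $Q$ of Taylor--Wiles places one attaches a level $U_Q\subset U$ and a submodule $M_Q\subset S(U_Q,W_a)_\m$, which is the image of a polynomial in Hecke operators at the places of $Q$. A global deformation ring $R_Q$ acts on $M_Q$, acting on each eigenspace through the point given by Theorem \ref{thm:galois}. Adding framings at $\cS$ gives an $\Rloc$-algebra $R_Q^\square$, which is a power series ring over $R_Q$. Put $M_Q^\square=M_Q\otimes_{R_Q}R_Q^\square$.

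\begin{prop}\label{prop:patching}
There are a power series ring $R_\infty$ over $\Rloc$ and a finitely generated $R_\infty$-module $M_\infty$ with the following properties.
\begin{enumerate}
\item The support of $M_\infty$ is a union of irreducible components of $\Spec R_\infty$.
\item If $r$ occurs in $S(U,W_a)_\m$, then the support contains a $\Qlbar$-point whose image in $\Spec R_v$ is a conjugate of $r_v$, for each $v\in\cS$.
\item Every finite length quotient of $M_\infty$ is, as an $\Rloc$-module, a quotient of some $M_Q^\square$.
\end{enumerate}
\end{prop}
\begin{proof}
The construction is in the proof of \cite[Theorem 6.8]{Tho}; see also \cite[Appendix A]{MLM}. The module $M_\infty$ is defined as an inverse limit of finite quotients of the $M_Q^\square$, which gives (3). It is finite free over a power series ring $S_\infty$ over $\cO$, which acts through $R_\infty$ and has the same dimension as $R_\infty$. This gives (1). Its quotient by the augmentation ideal of $S_\infty$ is $S(U,W_a)_\m$, which gives (2).
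\end{proof}

For a subset $\Sigma\subset S_l$ put
\[T_\Sigma=\prod_{v\in\Sigma}T_v,\qquad P_{a,\Sigma}=\bigotimes_{v\in\Sigma}F_{a_v}\otimes\bigotimes_{v\in S_l\setminus\Sigma}P_{a_v}\subset P_a.\]

\begin{lem}\label{lem:hecke}
Let $U$ be a level. The operator $T_\Sigma$ preserves $S(U,W_a)$. If $S(U,P_{a,\Sigma})_\m=0$, then $T_\Sigma S(U,W_a)_\m\subset l\,S(U,W_a)_\m$.
\end{lem}
\begin{proof}
Put $m_\sigma=\sum_i(i-1)a_{\sigma,i}$. Expanding the product which defines $T_v$, we see that $(T_v\phi)(x)$ is a sum of terms $l^{-\sum_{\sigma\in\cJ_v}m_\sigma}g\,\phi(xg)$. Here $g$ is a product of matrices with elementary divisors $\diag(l1_k,1_{n-k})$, for $k=1,\dots,n-1$. Hence $g\in U_vl^\xi U_v$ for some $\xi\in\Z^n$ in the convex hull of the orbit $S_n\eta$.

Every weight $\nu$ of $M_{a_\sigma}$ satisfies $\langle\eta,\nu\rangle\ge m_\sigma$, with equality only for the lowest weight. The set of weights is stable under $S_n$. Therefore $\langle\xi,\nu\rangle\ge m_\sigma$, and equality forces $\nu\in S_na_\sigma$. The weight spaces of $M_{a_\sigma}/l$ for $\nu\in S_na_\sigma$ lie in $L_{a_\sigma}$. So $l^{-m_\sigma}l^\xi$ preserves $M_{a_\sigma}$, and maps $M_{a_\sigma}/l$ into $L_{a_\sigma}$.

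Let $W'\subset W_a/l$ be the submodule obtained by replacing $M_{a_\sigma}/l$ with $L_{a_\sigma}$ for all $\sigma$ above $\Sigma$. We have shown that for $\phi\in S(U,W_a)$, the function $T_\Sigma\phi$ takes values in $W_a$, and its reduction modulo $l$ takes values in $W'$. The $\varpi$-adic filtration of $W'$ has graded pieces $P_{a,\Sigma}$. So if $S(U,P_{a,\Sigma})_\m=0$ then $S(U,W')_\m=0$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:slope}
For each $v\in S_l$, let $\rho_v$ be a potentially diagonalizable crystalline lift of $\rbar_v$ of Hodge type $a_v$. Let $\Sigma\subset S_l$, and suppose that $\sum_{v\in\Sigma}\slope(\rho_v)<1$. Then $S(U,P_{a,\Sigma})_\m\ne0$ for some level $U$.
\end{thm}
\begin{proof}
Suppose that $S(U,P_{a,\Sigma})_\m=0$ for every level. Choose $U$ and $r$ as in Theorem \ref{thm:BLGG}. Enlarge $\cO$ so that the irreducible components of all the $R_v[1/l]$ are geometrically irreducible, and form $M_\infty$. Choose $N$ such that $\tau=l^N\prod_{v\in\Sigma}t_v$ lies in $\Rloc$, where $t_v\in R_v[1/l]$ is the function $t$.

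We first check that $\tau$ acts on $M_Q^\square$ as $l^NT_\Sigma$. The module $M_Q^\square$ consists of power series in the framing variables with coefficients in the torsion free module $M_Q$. So we may extend scalars and work in one eigenspace, with Galois representation $r'$. There $\tau$ acts by a bounded power series in the framing variables. Since $t$ is invariant under conjugation, all specialisations of this series equal $l^N\prod_{v\in\Sigma}t(r'_v)$. The series is therefore this constant, which is the eigenvalue of $l^NT_\Sigma$ by Theorem \ref{thm:galois}.

The operator $T_\Sigma$ commutes with the Hecke operators at $Q$. Lemma \ref{lem:hecke} at level $U_Q$ thus gives $T_\Sigma M_Q\subset lM_Q$, so $\tau$ kills $M_Q^\square/l^{N+1}$. By Proposition \ref{prop:patching}(3), it kills every finite length quotient of $M_\infty/l^{N+1}$. Hence
\begin{equation}\label{eq:div}
\tau M_\infty\subset l^{N+1}M_\infty.
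\end{equation}

By Proposition \ref{prop:patching}(1) and (2), the support of $M_\infty$ contains an irreducible component of $\Spec R_\infty$ through the point attached to $r$. By \cite[Lemma 3.3]{BLGHT}, this component is cut out by choosing an irreducible component $C_v$ of each $\Spec R_v$. For $v\in S_l$ the ring $R_v[1/l]$ is regular and $r_v\sim\rho_v$, so $\rho_v$ lies on $C_v$. There is therefore a point $x:R_\infty\to\cO'$ of the support, with $\cO'$ the ring of integers of a finite extension of $\cO[1/l]$, which maps to $\rho_v$ for every $v\in S_l$. The module $M_\infty\otimes_{R_\infty,x}\cO'$ has a nonzero free quotient, so \eqref{eq:div} gives $x(\tau)\in l^{N+1}\cO'$. This says that $\sum_{v\in\Sigma}\slope(\rho_v)\ge1$, a contradiction.
\end{proof}

\section{Serre weight conjectures}\label{sec:conj}
\subsection{}
Let $K/\Q_l$ be unramified of degree $f$. Fix an embedding $\sigma_0$ of the maximal unramified extension of $K$ into $\Qlbar$, and put $\sigma_j=\sigma_0\circ\varphi^{-j}$, where $\varphi$ is the arithmetic Frobenius. This identifies the embeddings of $K$ with $\Z/f\Z$. For a Serre weight $a=(a_j)_j$ we write $\mu_j=a_j+\eta$ and $h_j=\mu_{j,1}-\mu_{j,n}$.

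\begin{defn}
A representation $G_K\to\GL_n(\Zlbar)$ is \emph{obvious} if it is a direct sum of representations $\Ind_{G_{K'}}^{G_K}\psi$, with $K'/K$ unramified and $\psi:G_{K'}\to\Zlbar^\times$ crystalline. If $\rhobar:G_K\to\GL_n(\Flbar)$ is semisimple, then $\Wexplicit(\rhobar)$ is the set of Serre weights $a$ such that $\rhobar$ is the reduction of an obvious representation of Hodge type $a$. If $\rbar_v$ is semisimple for all $v\in S_l$, we put $\Wexplicit(\rbar)=\prod_{v\in S_l}\Wexplicit(\rbar_v)$.
\end{defn}

Obvious representations are potentially diagonalizable. For $K=\Q_l$ this is the set of \cite[Definition 4.1.11]{BLGG}. The set of obvious weights in \cite{GHS} is defined in the same way, but using only $\rhobar|_{I_K}$; the two sets agree when $\rhobar|_{I_K}$ is multiplicity free. All these weights are conjectured to be modular \cite{GHS,BGK}. We will use the following two classes of weights.

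\begin{defn}\label{defn:narrow}
A Serre weight $a$ is \emph{narrow} if there are integers $1\le c\le n$ and $1\le m\le l$ with the following properties, where $d_j=\max\{\mu_{j,k}-\mu_{j,i}:i\le k+c\}$.
\begin{enumerate}
\item For every $j$, each residue class modulo $l$ contains at most $c$ entries of $\mu_j$.
\item For every $j$, we have $d_j\le l-1$ and $h_j\le m(l-1)$.
\item For some $j$, we have $d_j\le l-m$ and $h_j<m(l-1)$.
\end{enumerate}
It is \emph{well spaced} if $l>n$ and $\mu_{j,i}\equiv\mu_{j,i'}\pmod l$ for each of its close pairs.
\end{defn}

\begin{lem}\label{lem:narrow}
A Serre weight $a$ is narrow in each of the following cases.
\begin{enumerate}
\item It is $l$-regular, and for some $j$ we have $a_{j,i}-a_{j,i+1}\le l-n$ for all $i$.
\item With $c=\lceil\sqrt{n-1}\,\rceil$, we have $a_{j,i}-a_{j,i+c}\le l-2c$ for all $j$ and all $i\le n-c$.
\end{enumerate}
\end{lem}
\begin{proof}
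In case (1) take $c=1$ and $m=n-1$. Regularity gives $n\le l$ and $d_j\le l-1$, and we always have $h_j\le(n-1)d_j$. For the distinguished $j$ we have $d_j\le l-n+1<l-1$.

In case (2) take $m=c$, and note that $2\le c\le n-1\le c^2$. Then $d_j\le l-c$ and $h_j\le cd_j<c(l-1)$. An interval of length less than $cl$ contains at most $c$ integers in each residue class.
\end{proof}

For well spaced weights we use the argument of \cite{BLGG}, with the following theorem in place of Fontaine--Laffaille theory. Write $\lambda\preceq\mu$, for $\lambda,\mu\in\Z^n_+$, if $\lambda\le\mu$ in the dominance order and the two tuples give the same multiset modulo $l$. This is implied by the relation $\lambda\uparrow\mu$ used in \cite{BGK}.

\begin{thm}[{\cite[Theorem 1.2 and \S5]{BGK}}]\label{thm:BGK}
Let $\rhobar$ be semisimple, with a crystalline lift of Hodge--Tate weights $(\mu'_j)_j$. Then there is an obvious representation $\rho'$, of Hodge--Tate weights $(\lambda_j)_j$, such that $\overline{\rho'}|_{I_K}\cong\rhobar|_{I_K}$ and $\lambda_j\preceq\mu'_j$ for all $j$.
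\end{thm}

\begin{prop}\label{prop:spaced}
Let $a\in\Wexplicit(\rhobar)$ be well spaced. Suppose that $\rhobar$ has a crystalline lift of Hodge type $b$, where each $L_{b_j}$ is a composition factor of $M_{a_j}/l$. Then $b=a$.
\end{prop}
\begin{proof}
Let $\rho$ be an obvious lift of Hodge type $a$. The linkage principle \cite[II.6.13]{Jan} and Theorem \ref{thm:BGK} give an obvious $\rho'$ with the same reduction as $\rho$ on $I_K$, whose Hodge--Tate weights satisfy $\lambda_j\preceq b_j+\eta\preceq\mu_j$. It suffices to show that $\lambda_j=\mu_j$. After twisting by a crystalline character, the Hodge--Tate weights of $\rho$ and $\rho'$ lie in $[0,(n-1)l]$.

Consider a summand $\Ind_{G_{K'}}^{G_K}\psi$ of $\rho$ or $\rho'$. Let $N=[K':\Q_l]$, and let $\nu_i$ be the $\sigma_i$-labelled weight of $\psi$, for $i\in\Z/N\Z$. Put
\[\xi_i=\frac{1}{l^N-1}\sum_{k=0}^{N-1}l^k\nu_{i-k}\in\Z_{(l)}.\]
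Then $\nu_i=l\xi_{i-1}-\xi_i$, and $0\le\xi_i\le(n-1)l/(l-1)<n$. The fundamental characters attached to $\sigma_j$ identify $\Z_{(l)}/\Z$ with the group of characters $I_K\to\Flbar^\times$. With the appropriate sign, the constituents of $(\Ind\overline\psi)|_{I_K}$ then correspond to the $\xi_i$ with $i\equiv j\pmod f$.

Collecting all the summands, we obtain for each $j\in\Z/f\Z$ a multiset $\Xi_j$ of $n$ elements of $\Z_{(l)}\cap[0,n)$ attached to $\rho$. The entries of $\mu_j$ are the numbers $l\zeta-\xi$, for a certain matching of the $\zeta\in\Xi_{j-1}$ with the $\xi\in\Xi_j$. The same holds for $\lambda_j$ and the multisets $\Xi'_j$ attached to $\rho'$. Moreover $\Xi_j$ and $\Xi'_j$ agree modulo $\Z$.

Since $a$ is well spaced and $\lambda_j\preceq\mu_j$, an integer of absolute value less than $n$ must vanish if it is congruent modulo $l$ to the difference of an entry of $\lambda_j$ and an entry of $\mu_j$. We apply this twice. First, if $\xi\in\Xi_j$ and $\xi'\in\Xi'_j$ differ by an integer, then $\xi-\xi'$ is such an integer. So $\Xi_j=\Xi'_j$ for all $j$. Second, we can now match the entries $l\zeta-\xi$ of $\mu_j$ with the entries $l\zeta-\xi'$ of $\lambda_j$ having the same $\zeta$. Their difference $\xi-\xi'$ is again such an integer. So $\lambda_j=\mu_j$.
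\end{proof}

\begin{rem}\label{rem:example}
The proposition fails for some weights with a single close pair. Take $K=\Q_l$ and $\mu=(l+1,\mu_2,\dots,\mu_{n-1},0)$ with $l>\mu_2>\dots>\mu_{n-1}>1$. Let $\rho$ be the sum of characters of weights $\mu_2,\dots,\mu_{n-1}$ and a two-dimensional induction of weights $l+1,0$. The reduction of that induction is a sum of two unramified twists of the inverse cyclotomic character. So $b=(l,\mu_2,\dots,\mu_{n-1},1)-\eta$ also lies in $\Wexplicit(\rhobar)$. Jantzen's sum formula \cite[II.8.19]{Jan} shows that $F_b$ is a constituent of $P_a$.
\end{rem}

\subsection{Wach modules}\label{sec:wach}
Let $\varphi$ and $g\in\Gamma=\Z_l^\times$ act on $\Z_l[[X]]$ by $1+X\mapsto(1+X)^l$ and $1+X\mapsto(1+X)^g$. Put
\[E=\sum_{x\in\F_l}(1+X)^{[x]},\qquad u=E-l.\]
Expanding in powers of $\log(1+X)$ shows that $u$ is a unit multiple of $X^{l-1}$. The ring $\Z_l[[u]]$ is the ring of invariants of the torsion subgroup of $\Gamma$. Since $E$ vanishes at $X=\zeta_l-1$, it is a unit multiple of $\varphi(X)/X$. Let $\gamma$ be the topological generator of $1+l\Z_l$ whose $(l-1)$st power is $1+l$, and put $\varepsilon=\gamma(E)/E\in\Z_l[[u]]^\times$. Then
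\begin{equation}\label{eq:basic}
\varphi(u)\in uE^{l-1}\Z_l[[u]]^\times,\qquad\gamma(u)\equiv(1+l)u,\quad\varepsilon\equiv1+u\pmod{u^2}.
\end{equation}
Modulo $l$ we have $E=u$, and so $\gamma(u)\equiv u+u^2\pmod{(l,u^3)}$.

An (effective) \emph{Wach module} is a finite free $(\cO_K\otimes_{\Z_l}\cO)[[X]]$-module $N$ with commuting continuous semilinear actions of $\varphi$ and $\Gamma$, such that $\Gamma$ is trivial on $N/XN$, and $\varphi^*N\to N$ becomes an isomorphism on inverting $E$. We use the following results of Berger \cite[\S III.4]{Ber}. The representation $\rho$ attached to the \'etale $(\varphi,\Gamma)$-module generated by $N$ is crystalline. We have $\Dcris(\rho)\cong(N/XN)[1/l]$ as $\varphi$-modules, and the Hodge filtration is the image of the filtration $\{x\in N:\varphi(x)\in E^iN\}$.

We write Wach modules in matrices. Fix a Serre weight $a$. Twisting by a power of the cyclotomic character does not change slopes, so we assume that all $\mu_{j,i}\ge0$. Put
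\[A=\cO[[z]],\qquad\gS=A[[u]],\qquad\n=(\varpi,z,u)\subset\gS,\qquad\cH=1+u\Mat_n(\gS),\]
with $\varphi$ and $\gamma$ acting trivially on $A$. For $H\in\Mat_n(\gS)$ and $V\in\GL_n(\gS)$ put
\[H*V=V^{-1}H\gamma(V),\qquad\Phi_j(H)=E^{\mu_j}\varphi(H)\gamma(E)^{-\mu_j}\in E^{-h_j}\Mat_n(\gS).\]
The first formula is a right action which preserves $\cH$. Suppose given $V_j\in\GL_n(\gS)$ and $G_j\in\cH$, for $j\in\Z/f\Z$, such that
\begin{equation}\label{eq:wach}
G_{j+1}=\Phi_j(G_j*V_j).
\end{equation}
Let $N=\bigoplus_jN_j$, where $N_j$ is free over $A[[X]]$ on a row vector $\mathbf b_j$ of $n$ elements, and $\cO_K$ acts on $N_j$ through $\sigma_j$. Put
\[\varphi(\mathbf b_j)=\mathbf b_{j+1}E^{\mu_j}\varphi(V_j)^{-1},\qquad\gamma(\mathbf b_j)=\mathbf b_jG_j,\]
and let the torsion subgroup of $\Gamma$ fix $\mathbf b_j$. Equation \eqref{eq:wach} says that $\varphi$ and $\gamma$ commute. Since $\gamma$ is unipotent on each $N/(\varpi,z,X)^kN$, we obtain a continuous action of $\Gamma$. So each specialisation of $z$ to an element of the maximal ideal of $\Zlbar$ gives a Wach module. It has Hodge type $a$, because $\varphi(\mathbf b_jV_j)=\mathbf b_{j+1}E^{\mu_j}$.

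\begin{lem}\label{lem:obvious}
An obvious representation of Hodge type $a$ comes from a solution $(V_j,G_j)=(w_j,D_j)$ of \eqref{eq:wach} in which $w_j\in\GL_n(\cO)$ is monomial and $D_j$ is diagonal with entries in $1+u\Z_l[[u]]$. Moreover
\begin{equation}\label{eq:D}
D_{j+1}\equiv1-u\diag(\mu_j)\pmod{(l,u^2)}.
\end{equation}
\end{lem}
\begin{proof}
Let $\psi$ be a crystalline character of $G_{K'}$ with weights $\nu_i\ge0$. For $c_i\in\cO^\times$, the formulas
\[\varphi(b_i)=c_iE^{\nu_i}b_{i+1},\qquad\gamma(b_i)=\prod_{k\ge0}\varphi^k(\varepsilon)^{-\nu_{i-1-k}}\,b_i\]
define a Wach module of rank one for $K'$. A crystalline character is determined by its labelled weights and its Frobenius eigenvalue, so a suitable choice of the $c_i$ gives $\psi$. Induction to $G_K$ corresponds to restriction of scalars from $\cO_{K'}$ to $\cO_K$. Take the direct sum, and order the basis of $N_{j+1}$ so that the exponents of $E$ in the image of $N_j$ decrease. This gives the required form. Finally \eqref{eq:D} follows from \eqref{eq:basic}, since $D_{j+1}=\varphi(D_j*w_j)\varepsilon^{-\mu_j}$.
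\end{proof}

For the rest of this subsection and in Sections \ref{sec:narrow} and \ref{sec:one}, we suppose that $a\in\Wexplicit(\rhobar)$. We fix an obvious lift $\rho_0$ of Hodge type $a$, and matrices $w_j$, $D_j$ as in Lemma \ref{lem:obvious}. We say that $\rhobar$ has \emph{almost ordinary lifts of type $a$} if for every $\delta>0$ it has a potentially diagonalizable crystalline lift of Hodge type $a$ and slope less than $\delta$. We call $V\in\GL_n(\gS)$ \emph{transverse} if all its leading principal minors are nonzero in $\gS/(\varpi,u)=\F[[z]]$.

\begin{prop}\label{prop:family}
Let $m\ge1$ satisfy $h_j\le m(l-1)$ for all $j$, with strict inequality for some $j$. Suppose given transverse $V_j\in\GL_n(\gS)$ and $H_j\in\cH$, for $j\in\Z/f\Z$, with
\[V_j\equiv w_j,\quad H_j\equiv D_j\pmod z,\qquad\Phi_j(H_j*V_j)\in H_{j+1}+u^m\Mat_n(\gS).\]
Then $\rhobar$ has almost ordinary lifts of type $a$.
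\end{prop}
\begin{proof}
The difference $\Phi_j(H_j*V_j)-H_{j+1}$ vanishes modulo $z$, so it is divisible by $zu^m$. If $C\in\n^k\Mat_n(\gS)$, then \eqref{eq:basic} gives
\[\Phi_j\big((zu^mC)*V_j\big)\in zu^mE^{m(l-1)-h_j}\,\n^k\Mat_n(\gS).\]
Hence $G\mapsto\Phi_j(G*V_j)$ maps $H_j+zu^m\Mat_n(\gS)$ to $H_{j+1}+zu^m\Mat_n(\gS)$. None of these $f$ maps increases $\n$-adic distances, and at least one is a strict contraction because $E\in\n$. Their composite therefore has a fixed point. This gives a solution $(V_j,G_j)$ of \eqref{eq:wach} which is congruent to $(w_j,D_j)$ modulo $z$.

By Fontaine's equivalence with coefficients in $A$ \cite{Dee}, the resulting module $N$ defines a continuous representation $\rho_A:G_K\to\GL_n(A)$, compatibly with specialisation. Its specialisations $\rho_{z_0}$, for $\val(z_0)>0$, are crystalline of Hodge type $a$, and the one at $z_0=0$ is $\rho_0$. So $\rho_A$ defines a map from the crystalline lifting ring of $\rhobar$ to $A$. Since $A\otimes_\cO\Qlbar$ is a domain, we have $\rho_{z_0}\sim\rho_0$. Thus every $\rho_{z_0}$ is potentially diagonalizable.

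Write $V_j(0)\in\GL_n(A)$ for the value of $V_j$ at $u=0$. The matrix of $\varphi^f$ on $N_0/XN_0$ is
\[l^{\mu_{f-1}}V_{f-1}(0)^{-1}\cdots l^{\mu_0}V_0(0)^{-1}.\]
Let $I=\{n-k+1,\dots,n\}$. The entries of $\mu_j$ strictly decrease, so $l^{-\sum_{i\in I}\mu_{j,i}}\bigwedge^kl^{\mu_j}$ is integral, and modulo $l$ it is the projection onto the basis vector indexed by $I$. It follows that $t_k(\rho_{z_0})$ is the value at $z_0$ of an element of $A$, congruent modulo $l$ to the product over $j$ of the $(I,I)$ minors of the $V_j(0)^{-1}$. By Jacobi's identity, each of these minors is a unit times the leading principal minor of $V_j(0)$ of size $n-k$.

By transversality, $t(\rho_{z_0})$ is therefore the value at $z_0$ of an element of $A$ which is nonzero modulo $\varpi$. Write this element as $z^e\alpha+\varpi\alpha'$, with $e\ge0$, $\alpha\in A^\times$ and $\alpha'\in A$. For $\val(z_0)$ small we get $\slope(\rho_{z_0})=e\val(z_0)$, which is as small as we like.
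\end{proof}

The next lemma is our means of controlling the poles of $\Phi_j$.

\begin{lem}\label{lem:banded}
Let $H\in\cH$ be $c$-banded. Suppose that $\mu_{j,k}-\mu_{j,i}\le d\le l-1$ whenever $i\le k+c$. Then $\Phi_j(H)\in\varepsilon^{-\mu_j}+uE^{l-1-d}\Mat_n(\gS)\subset\cH$.
\end{lem}
\begin{proof}
We have $\Phi_j(1)=\varepsilon^{-\mu_j}$. The $(i,k)$ entry of $\Phi_j(H-1)$ lies in $\varphi(u)E^{\mu_{j,i}-\mu_{j,k}}\gS$, and vanishes unless $i\le k+c$. Now apply \eqref{eq:basic}.
\end{proof}

\section{Explicit results for $\GL_n$}\label{sec:results}
\subsection{Narrow weights}\label{sec:narrow}
Two lemmas provide the input to Proposition \ref{prop:family}. The first moves a coordinate flag into general position, while ensuring that $\gamma$ shifts it by at most $c$ steps.

\begin{lem}\label{lem:flag}
Let $D\in\cH$ be diagonal with entries in $\cO[[u]]$. Write $D\equiv1+u\Theta\pmod{(\varpi,u^2)}$, and suppose that each eigenvalue of $\Theta\in\Mat_n(\F)$ has multiplicity at most $c\le n$. Let $w\in\GL_n(\cO)$ be monomial, and let $H\in\cH$ satisfy $H\equiv D\pmod{z^n}$. After enlarging $\cO$, there is a transverse $V\in\GL_n(\gS)$ such that $V\equiv w\pmod z$ and $H*V$ is $c$-banded.
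\end{lem}
\begin{proof}
Put $Z=\diag(z,z^2,\dots,z^n)$ and $\widetilde H=Z^{-1}w^{-1}HwZ$. The off-diagonal entries of $H$ are divisible by $z^n$, so $\widetilde H\in\cH$ and $\widetilde H\equiv w^{-1}Dw\pmod z$. For a column vector $x\in\gS^n$ put
\[\nabla x=(\widetilde H\gamma(x)-x)/u\in\gS^n.\]
By \eqref{eq:basic} we have $\nabla x\equiv\diag(\theta_1,\dots,\theta_n)x\pmod\n$, where the $\theta_i$ are the eigenvalues of $\Theta$ in some order. Given $x_1,\dots,x_c\in\cO^n$, define $x_{k+c}=\nabla x_k$ for $1\le k\le n-c$, and let $Y$ be the matrix with columns $x_1,\dots,x_n$.

We claim that $x_1,\dots,x_c$ can be chosen so that, for every $k$, all the $k\times k$ minors in the first $k$ columns of $Y$ are units. Modulo $\n$, each such minor is a polynomial in the coordinates of $x_1,\dots,x_c$. As we may enlarge $\F$, it is enough to show that each of these polynomials is nonzero. List the rows of the minor as $i_1,\dots,i_k$, in such a way that rows with the same $\theta_i$ are consecutive. For $1\le b\le c$ let $x_b$ be the sum of the standard basis vectors indexed by the $i_e$ with $e\equiv b\pmod c$. For this choice the minor is, up to sign, the product over $b$ of the Vandermonde determinants of the $\theta_{i_e}$ with $e\equiv b\pmod c$. For fixed $b$ these $\theta_{i_e}$ are distinct, by the bound on the multiplicities. This proves the claim.

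We can thus write $Y=LR$, with $L$ lower unipotent and $R$ invertible and upper triangular. The $k\times k$ minors in the first $k$ columns of $L$ are again units. Since $\widetilde H\gamma(x_k)=x_k+ux_{k+c}$ for $k\le n-c$, the matrix $\widetilde H*Y$ is $c$-banded. Hence so is $\widetilde H*L=(\widetilde H*Y)*R^{-1}$.

Take $V=wZLZ^{-1}$. The $(i,k)$ entry of $ZLZ^{-1}$ is $z^{i-k}L_{ik}$, so $V\in\GL_n(\gS)$ and $V\equiv w\pmod z$. The matrix $H*V=Z(\widetilde H*L)Z^{-1}$ is $c$-banded. Finally, the leading principal minor of $V$ of size $k$ is the product of a unit, a power of $z$, and a minor in the first $k$ columns of $L$. So $V$ is transverse.
\end{proof}

The second lemma trades a congruence modulo a power of $E$ for one modulo a power of $u$.

\begin{lem}\label{lem:gauge}
Let $1\le m\le l$, and let $D,H\in\cH$ satisfy $H\equiv D\pmod{zuE^{m-1}}$. Then $H\equiv D*B\pmod{u^m}$ for some $B\in1+zu\Mat_n(\gS)$.
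\end{lem}
\begin{proof}
Work in $\Mat_n(\gS/u^m)$, and consider the $A$-submodule
\[\Lambda=\bigoplus_{k=1}^{m-1}\Lambda_k,\qquad\Lambda_k=l^{m-1-k}u^kz\Mat_n(A).\]
We have $u\Lambda_k=l\Lambda_{k+1}$, where $\Lambda_m=0$. Expanding $E^{m-1}=(u+l)^{m-1}$ shows that $H-D\in l\Lambda$. Put $\Psi(C)=D\gamma(C)-CH$. For $C\in\Lambda_k$, \eqref{eq:basic} gives
\[\Psi(C)\in\big((1+l)^k-1\big)C+l\bigoplus_{k'>k}\Lambda_{k'}.\]
Since $1\le k<l$, the integer $(1+l)^k-1$ has valuation $1$. So $\Psi:\Lambda\to l\Lambda$ is bijective. Choose $C\in\Lambda$ with $\Psi(C)=H-D$, and put $B=1+C$. Then $D\gamma(B)\equiv BH\pmod{u^m}$.
\end{proof}

\begin{prop}\label{prop:narrow}
If $a\in\Wexplicit(\rhobar)$ is narrow, then $\rhobar$ has almost ordinary lifts of type $a$.
\end{prop}
\begin{proof}
Take $c$ and $m$ as in Definition \ref{defn:narrow}, and number the embeddings so that condition (3) there holds for $j=f-1$. Starting from $H_0=D_0$, we construct $V_0,H_1,V_1,\dots,V_{f-1},H_f$ such that
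\begin{itemize}
\item $V_j$ is transverse, $V_j\equiv w_j\pmod z$, and $H_j*V_j$ is $c$-banded;
\item $H_{j+1}=\Phi_j(H_j*V_j)$ lies in $\cH$, and $H_{j+1}\equiv D_{j+1}\pmod z$.
\end{itemize}
Suppose that the construction has reached $H_j$. Substitute $z^n$ for $z$ in all the matrices found so far. This preserves the listed properties, and now $H_j\equiv D_j\pmod{z^n}$. By \eqref{eq:D} and Definition \ref{defn:narrow}(1), Lemma \ref{lem:flag} applies and gives $V_j$. Then $H_{j+1}\in\cH$ by Lemma \ref{lem:banded}, and modulo $z$ it equals $\Phi_j(D_j*w_j)=D_{j+1}$.

As $d_{f-1}\le l-m$, Lemma \ref{lem:banded} shows that both $H_f$ and $D_0=\Phi_{f-1}(D_{f-1}*w_{f-1})$ are congruent to $\varepsilon^{-\mu_{f-1}}$ modulo $uE^{m-1}$. They also agree modulo $z$, hence modulo $zuE^{m-1}$. Lemma \ref{lem:gauge} gives $B\equiv1\pmod{zu}$ with $H_f\equiv D_0*B\pmod{u^m}$. Replace $H_0$ by $D_0*B$ and $V_0$ by $B^{-1}V_0$. This does not change $H_0*V_0$, and $V_0$ remains transverse. The matrices $V_j$ and $H_j$ with $0\le j<f$ now satisfy the hypotheses of Proposition \ref{prop:family}.
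\end{proof}

\subsection{Weights with one close pair}\label{sec:one}
Suppose that $K=\Q_l$ and that a difference $\mu_i-\mu_{i+1}$ is just below $l$. Then Lemma \ref{lem:gauge} no longer gives enough precision. If there is no other close pair, there is only one obstruction, and we can arrange for it to vanish. We drop the index $j$.

\begin{prop}\label{prop:one}
Let $K=\Q_l$ and $a\in\Wexplicit(\rhobar)$. Suppose that $\mu_i-\mu_{i+1}=l-s$ for some $i$ and some $1\le s\le n-2$, and that $a$ has no other close pair. Then $\rhobar$ has almost ordinary lifts of type $a$.
\end{prop}
\begin{proof}
Since $n\ge3$, some pair is not close, so $l\ge2n$. All the consecutive differences of $\mu$ are at most $l-1$. By Lemma \ref{lem:banded}, $\Phi$ therefore maps $1$-banded elements of $\cH$ into $\cH$. Put $D'=D*w$. We will find a $1$-banded $H\in\cH$, whose entries $H_{k+1,k}$ are all nonzero modulo $(\varpi,u^2)$, and a matrix $V\in\GL_n(\gS)$, such that
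\begin{equation}\label{eq:goal}
H\equiv D',\quad V\equiv w\pmod z,\qquad\Phi(H)*V\equiv H\pmod{u^n}.
\end{equation}

Let us first see why this is enough. Modulo $(\varpi,u^2)$ write $H\equiv1+u\Theta$ and $\Phi(H)\equiv1+u\Theta^+$, and let $\overline V$ be the reduction of $V$ modulo $(\varpi,u)$. Then $\Theta^+\overline V=\overline V\Theta$ over $\F((z))$. The matrix $\Theta$ is $1$-banded with nonzero subdiagonal entries. So if $x$ is the first column of $\overline V$, then the first $k$ columns span the same space as $x,\Theta^+x,\dots,(\Theta^+)^{k-1}x$. In particular $x$ is a cyclic vector for $\Theta^+$. The entries of $\Phi(H)$ above the diagonal are divisible by $\varphi(u)$, so $\Theta^+$ is lower triangular. It thus acts on the quotient by the last $n-k$ basis vectors, and the image of $x$ is cyclic there. Hence the first $k$ columns of $\overline V$ map to a basis of this quotient, which means that $V$ is transverse. Proposition \ref{prop:family} then applies with $m=n$, $V_0=V$ and $H_0=H*V^{-1}$.

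Write $w^{-1}e_{i+1,i}w=\kappa e_{qp}$ with $\kappa\in\cO^\times$, and let $D'_k$ be the diagonal entries of $D'$. Let $\cP$ be the module of polynomials in $A[u]$ of degree at most $n-2$. For $k\ne k'$ consider the $A$-linear map
\[\partial_{kk'}:\cP\to u\gS/u^n\gS,\qquad y\mapsto D'_k\gamma(y)-yD'_{k'}.\]
By \eqref{eq:D} we have $D'_k\equiv1-\mu'_ku\pmod{(l,u^2)}$, where $\mu'$ is a permutation of $\mu$ with $\mu'_p=\mu_i$ and $\mu'_q=\mu_{i+1}$. So modulo $l$,
\[\partial_{kk'}(u^e)=(e-\mu'_k+\mu'_{k'})u^{e+1}+\text{higher terms}\qquad(0\le e\le n-2).\]
By our hypothesis, the coefficient of $u^{e+1}$ vanishes only for $(k,k',e)=(q,p,s)$. Hence $\partial_{kk'}$ is bijective if $(k,k')\ne(q,p)$. Likewise, every element of $u\gS/u^n\gS$ is uniquely of the form $\partial_{qp}(y)+\beta u^{s+1}$, with $\beta\in A$ and $y\in\cP$ having no term in $u^s$.

\smallskip
\emph{Case 1: $q<p$.} We look for
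\[H=D'+zu\sum_ke_{k+1,k}+Y,\qquad V=w(1+C),\]
where $Y$ is upper triangular with entries in $u\cP$, and $C$ is strictly lower triangular with entries in $\cP$. The last condition in \eqref{eq:goal} reads
\[w^{-1}\Phi(H)w\,\gamma(1+C)-(1+C)H=0\quad\text{in }\Mat_n(u\gS/u^n\gS).\]
This is a system of $n^2(n-1)$ polynomial equations over $A$ in as many unknowns, and $Y=C=0$ solves it modulo $z$. As $Y$ is upper triangular, $\Phi(Y)$ is divisible by $\varphi(u)$, which vanishes modulo $(l,u^n)$. So the derivative at the origin, modulo $(\varpi,z)$, is
\[(Y,C)\mapsto D'\gamma(C)-CD'-Y.\]
This is bijective, because the position $(q,p)$ is above the diagonal. Hensel's lemma gives a solution with $Y\equiv C\equiv0\pmod z$, as required.

\smallskip
\emph{Case 2: $q>p$.} We look for $H=D'+\sum_kx_ke_{k+1,k}$ with $x_k\in zu\gS$. For any such $H$ we can find $\beta\in A$ and a lower unipotent $L\equiv1\pmod z$ with
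\[H\equiv(D'+\beta u^{s+1}e_{qp})*L\pmod{u^n}.\]
Indeed, with $\delta_{kq}$ the Kronecker symbol, this amounts to the equations
\[\partial_{kk'}(L_{kk'})+\delta_{kq}\,\beta u^{s+1}\gamma(L_{pk'})=L_{k,k'+1}\,x_{k'}\qquad(k>k')\]
in $u\gS/u^n\gS$. We solve them row by row from the top, going from right to left in each row. The unknown $\beta$ first appears at $(q,p)$, where it is determined together with $L_{qp}$.

The equations in row $q$ show that $\beta=\beta(x_p,\dots,x_{q-1})$ is an $A$-multilinear form on $(u\gS)^{q-p}$, defined over $\cO$. Choose $k_0\in[p,q-1]$, taking $k_0=i$ if $i$ lies in this interval. Let $\beta_0=\beta(u,\dots,u)\in\cO$, and let $\beta_1\in\cO$ be the value obtained by replacing the argument $x_{k_0}=u$ with $u^{s+1}$. Then $\beta_1$ is a unit. To see this, solve row $q$ modulo $\varpi$. The $u$-adic order of $L_{qk'}$ is $0$ for $k_0<k'\le q$, and is $s$ for $p<k'\le k_0$. So the right hand side at $(q,p)$ has order exactly $s+1$, and $\beta_1$ reduces to its leading coefficient.

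The matrix $\Phi(H)$ has the same shape as $H$. Its diagonal is $D$, and its subdiagonal entries are $E^{\mu_{k+1}}\varphi(x_k)\gamma(E)^{-\mu_k}$. The same argument, with $(i+1,i)$ in place of $(q,p)$, gives a lower unipotent $L^+\equiv1\pmod z$ with
\[\Phi(H)\equiv(D+\beta^+u^{s+1}e_{i+1,i})*L^+\pmod{u^n}.\]
Here $\beta^+=\beta^+(x_i)$ is an $A$-linear form on $u\gS$, defined over $\cO$. We have $\beta^+(u^{s+1})\in l\cO$, because $\varphi(u)^{s+1}E^{s-l}$ vanishes modulo $(l,u^n)$. If $\beta=\kappa\beta^+$, then $V=(L^+)^{-1}wL$ satisfies \eqref{eq:goal}.

It remains to solve $\beta=\kappa\beta^+$. Put $x_k=zu$ for $k\ne i,k_0$. If $k_0\ne i$, take
\[x_i=z^{q-p}u,\qquad x_{k_0}=z(u+yu^{s+1}),\qquad y=(\kappa\beta^+(u)-\beta_0)/\beta_1.\]
If $k_0=i$, then $\beta-\kappa\beta^+$ is a linear form $\ell(x_i)$, and $\ell(u^{s+1})\equiv z^{q-p-1}\beta_1\not\equiv0\pmod\varpi$. In this case take
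\[x_i=z\big(\ell(u^{s+1})\,u-\ell(u)\,u^{s+1}\big).\]
In both cases $\beta=\kappa\beta^+$, and every $x_k$ is nonzero modulo $(\varpi,u^2)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $n\ge3$, let $l$ be odd, and let $F$ be as in Section \ref{sec:defs}. Let $\rbar:G_F\to\GL_n(\Flbar)$ be irreducible, with split ramification, and semisimple at the places above $l$. Assume the two itemized hypotheses of Theorem \ref{thm:A}. Let $a\in\Wexplicit(\rbar)$, and suppose that for each $v\in S_l$ one of the following holds.
\begin{enumerate}
\item $a_v$ is narrow.
\item $a_v$ is well spaced.
\item $l>n$, and $a_v$ has at most one close pair.
\item $P_{a_v}$ is irreducible.
\end{enumerate}
Then $\rbar$ is modular of weight $a$.
\end{thm}
\begin{proof}
Suppose that $a_v$ satisfies (3) but neither (1) nor (2). Then it has exactly one close pair, and is $l$-regular. By Lemma \ref{lem:narrow}(1), each $\sigma\in\cJ_v$ has a consecutive difference $\mu_{\sigma,i}-\mu_{\sigma,i+1}$ in $[l-n+2,l-1]$, and this gives a close pair. So there is only one embedding, and Proposition \ref{prop:one} applies.

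Let $\Sigma$ be the set of $v\in S_l$ at which (2) and (4) both fail. By Propositions \ref{prop:narrow} and \ref{prop:one}, for $v\in\Sigma$ we can choose a potentially diagonalizable crystalline lift $\rho_v$ of $\rbar_v$, of Hodge type $a_v$ and slope less than $1/\#S_l$. For $v\notin\Sigma$ let $\rho_v$ be an obvious lift of Hodge type $a_v$. Theorem \ref{thm:slope} gives a level $U$ with $S(U,P_{a,\Sigma})_\m\ne0$.

Choose composition series of the algebraic representations $M_{a_\sigma}/l$. We find $b\in(\Z^n_+)^\cJ$ with $S(U,F_b)_\m\ne0$, such that each $L_{b_\sigma}$ is a composition factor of $M_{a_\sigma}/l$, and $b_v=a_v$ for $v\in\Sigma$. By exactness $S(U,W_b)_\m\ne0$, so Theorem \ref{thm:galois} shows that each $\rbar_v$ has a crystalline lift of Hodge type $b_v$. If $a_v$ is well spaced, then $b_v=a_v$ by Proposition \ref{prop:spaced}. If $P_{a_v}$ is irreducible, then $b_v=a_v$ trivially. Hence $b=a$.
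\end{proof}

Theorem \ref{thm:A} follows from Theorem \ref{thm:main} and Lemma \ref{lem:narrow}(1).

\begin{rem}\label{rem:n=3}
We check that Theorem \ref{thm:A} contains \cite[Theorem 5.1.4]{BLGG}. There $n=3$, and adequacy forces $l>3$. The automorphic lift is assumed to be in the Fontaine--Laffaille range, so it is potentially diagonalizable by \cite{GL}. Let $(a_1,a_2,a_3)$ be a local weight whose dual Weyl module is reducible. By \cite[Proposition 3.18]{Her09} we have $a_1-a_3\ge l-1$, and both $a_1-a_2$ and $a_2-a_3$ are at most $l-2$. In particular the weight is $l$-regular. The genericity hypothesis of \cite{BLGG} first excludes $a_1-a_3=l-1$, so that both differences are at least $2$. It then excludes the value $l-2$ for either difference. So condition (b) of Theorem \ref{thm:A} holds.
\end{rem}

\end{document}
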